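\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title{On the global dimension of fusion categories}
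\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nontrivial complex fusion category has global dimension at
least $(5-\sqrt5)/2$, with equality only for the Yang-Lee category. No pivotal
structure is assumed. We also show that fusion categories of odd global
dimension, and fusion categories of rank $3$, are spherical. Finally, we
complete the list of global dimensions of spherical fusion categories below
$\sqrt5$, and show that the global dimensions of spherical fusion categories
have no limit point below $7/3$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A \emph{fusion category} is a semisimple rigid tensor
category with finite dimensional morphism spaces, finitely many simple objects,
and a simple unit object $\one$. Each simple object $X$ of such a category
$\mC$ has a squared norm $|X|^2$, and the sum of these numbers is the
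\emph{global dimension} $\dim(\mC)$. We call $\mC$ spherical if it admits a
spherical structure. This is expected always to be the case, but even the
existence of a pivotal structure \cite[Conjecture 2.8]{ENO} is open.

The main theorem of Etingof, Nikshych and Ostrik \cite[Theorem 2.3]{ENO} says
that $|X|^2>0$, so that $\dim(\mC)>1$ unless $\mC={\rm Vec}$. They asked whether
$1$ is an isolated point of the set of global dimensions, and whether this set
is discrete. Ostrik \cite{O4} answered the first question for spherical
categories, and found with Etingof the optimal bound $(5-\sqrt5)/2=1.381\ldots$
in that case. For arbitrary fusion categories the best bound so far was
$10-4\sqrt5=1.055\ldots$, due to Schopieray \cite{S}. Our main purpose is to
prove the optimal bound with no assumption on $\mC$. We also make progress on
sphericality and on discreteness, but we do not settle either problem.

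The paper is organized as follows.

Section 2 states the results and compares them with earlier work. Section 3
recalls the facts that we need about formal codegrees and the Drinfeld center.

In Section 4 we estimate character sums attached to an arbitrary fusion
category. We deduce the main theorem, and the sphericality of categories of
rank $3$.

In Section 5 we construct a spherical structure on any fusion category of odd
global dimension.

Section 6 treats spherical categories of small dimension, and ends with two
questions.

\section{Results on global dimensions, formal codegrees, and spherical
structures}

\subsection{The optimal lower bound}

There are exactly two fusion categories with simple objects $\one,X$ and
$X\otimes X=\one\oplus X$, see \cite{O1}. Their global dimensions are
$(5\pm\sqrt5)/2$. The one of smaller dimension is the \emph{Yang-Lee category}.
Our main result is the following.

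\begin{theorem}\label{main}
The only fusion categories of global dimension at most $\sqrt2$ are ${\rm Vec}$
and the Yang-Lee category. In particular, any fusion category
$\mC\ne{\rm Vec}$ satisfies
$$\dim(\mC)\ge\frac{5-\sqrt5}{2},$$
with equality only for the Yang-Lee category.
\end{theorem}

This gives the sharp answer to \cite[Question 1.2.1]{O4}. The same bound holds
for the formal codegrees of the Grothendieck ring $K(\mC)$ (see Section 3.1).
For spherical $\mC\ne{\rm Vec}$ these were known to exceed $\sqrt{8/5}$
\cite[Theorem 4.2.1]{O4}.

\begin{theorem}\label{codeg}
If a fusion category $\mC\ne{\rm Vec}$ has a formal codegree $f\le\sqrt2$, then
$f=(5-\sqrt5)/2$ and $\mC$ has the fusion rules of the Yang-Lee category.
\end{theorem}

Both theorems rest on an estimate for character sums. Let $\tilde\mC$ be the
sphericalization of $\mC$ (see Section 4.1), and let $L$ be the field generated
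by the dimensions of its objects. It is a real abelian number field. So the
characters of its Galois group are even Dirichlet characters, and have
conductors.

\begin{theorem}\label{sums}
Let $\mC$ be any fusion category, and $D=\dim(\mC)$.

(i) For a character $\chi$ of $\Gal(L/\QQ)$ of conductor $\ff$ one has
$$\Big|\sum_{\sigma\in\Gal(L/\QQ)}\frac{\chi(\sigma)}{\sigma(D)}\Big|\le
\begin{cases}1/\sqrt{\ff},&\ff\text{ odd},\\
2/\sqrt{\ff},&\ff\text{ even}.\end{cases}$$

(ii) For a formal codegree $f$ of $\mC$ and a character $\chi$ of
$\Gal(\QQ(f)/\QQ)$ of conductor $\ff$ one has
$$\Big|\sum_{\sigma\in\Gal(\QQ(f)/\QQ)}\frac{\chi(\sigma)}{\sigma(f)}\Big|\le
\begin{cases}1/\sqrt{\ff},&\ff\text{ odd},\\
\sqrt{2/\ff},&\ff\text{ even}.\end{cases}$$
\end{theorem}

Theorems \ref{main}, \ref{codeg} and \ref{sums} are proved in Section 4.

\begin{remark}
The idea of bounding such sums by conductors, using the congruence
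representation of the Drinfeld center, is due to Schopieray. He proved the
bound $1/\sqrt\ff$ for the global dimension of a spherical category
\cite[Theorem 5.1]{S}. Applied to $\tilde\mC$, his theorem gives $2/\sqrt\ff$
in (i) for all $\chi$, including the trivial one. We remove or reduce the
factor $2$ by using a central object of $\tilde\mC$ of dimension $-1$.
\end{remark}

\subsection{Existence of spherical structures}

Call an algebraic integer \emph{odd} if it is coprime to $2$, that is, if its
norm is odd. By \cite[Theorem 2.6]{ENO}, the quadruple dual functor of a fusion
category is isomorphic to the identity as a tensor functor. In odd dimension
this holds already for the double dual.

\begin{theorem}\label{odd}
A fusion category of odd global dimension is spherical.
\end{theorem}

Theorem \ref{odd} is proved in Section 5.

Ostrik \cite{O3} classified the pivotal fusion categories of rank $3$, and left
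open whether there are others. The next result, proved in Section 4, shows that
his list is complete.

\begin{theorem}\label{rank3}
A fusion category with three simple objects is spherical.
\end{theorem}

\subsection{Spherical categories of small dimension}

Let $\phi=(1+\sqrt5)/2$ and $D_m=\sqrt5(1-\phi^{-2m})$. Let
$\alpha_3=1.841\ldots$ and $\alpha_5=2.155\ldots$ be the smallest roots of
$x^3-14x^2+49x-49$ and $x^3-42x^2+245x-343$. Schopieray \cite[Theorem 7.1]{S}
proved that a spherical fusion category of dimension less than $\sqrt5$ has
dimension $1$, $2$, $\alpha_3$, $\alpha_5$, or $D_m$ for some $m\ge1$. He showed
that all these values occur, except possibly $D_m$ for $m\ge4$. This left open
whether $\sqrt5=\lim D_m$ is a limit point. We show that $D_m$ does not occur
for $m\ge4$.

\begin{theorem}\label{seven}
The global dimensions of spherical fusion categories which are less than
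$\sqrt5$ are exactly
$$1,\quad\frac{5-\sqrt5}2,\quad\alpha_3,\quad\frac{15-5\sqrt5}2,\quad2,\quad
20-8\sqrt5,\quad\alpha_5.$$
\end{theorem}

\begin{theorem}\label{finite}
For every $C<7/3$ there are only finitely many spherical fusion categories of
global dimension at most $C$.
\end{theorem}

For $C<\sqrt5$ the last statement follows from \cite{S} and \cite{O4}.
Theorems \ref{seven} and \ref{finite} are proved in Section 6.

\section{Formal codegrees and the Drinfeld center}

\subsection{Formal codegrees}

Let $\mC$ be a fusion category, and let $\tr(x)$ be the coefficient of $\one$
in $x\in K(\mC)$. The \emph{formal codegrees} $f_E$ are defined by
$\tr=\sum_Ef_E^{-1}\Tr_E$, where $E$ runs over the irreducible complex
representations of $K(\mC)$. In particular,
\begin{equation}\label{class}
\sum_E\dim(E)/f_E=1.
\end{equation}
We use the following facts from \cite{O2} and \cite[Section 2.3]{O3}. The $f_E$
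are totally positive algebraic integers dividing $\dim(\mC)$. They are permuted
by Galois automorphisms $\sigma$, and $\sigma(f_E)/f_E$ is a unit. The element
$R=\sum_{X\in\Irr(\mC)}XX^*$ acts on $E$ by the scalar $\dim(E)f_E$. Distinct
homomorphisms $K(\mC)\to\CC$ are orthogonal as functions on $\Irr(\mC)$, and the
squared length of such a function is its formal codegree.

Thus $\Delta=\FPdim(\mC)$ is a formal codegree. By
\cite[Propositions 8.21--8.24]{ENO}, applied to the Galois twists of $\mC$,
every conjugate of $\dim(\mC)$ is at most $\Delta$. If some conjugate equals
$\Delta$, then $\mC$ is spherical, and this is the case if $\Delta\in\ZZ$.

\subsection{The modular representation}

Let $\mA$ be a fusion category with a spherical structure. Write $d_X=d(X)$ for
dimensions, and $L$ for the field which they generate. The center $\mB=Z(\mA)$
is modular, of dimension $\dim(\mA)^2$, and its Gauss sums equal $\dim(\mA)$
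\cite{Mu}. Let $F:\mB\to\mA$ be the forgetful functor and $I$ its adjoint.

Let $V=K(\mB)\otimes\CC$, with orthonormal basis $\Irr(\mB)$. Hermitian products
are linear in the first variable. Let $S=(s_{XY})$ be the symmetric unitary
S-matrix, normalized by $s_{\one X}=d_X/\dim(\mA)$. Let $T$ be the diagonal
matrix of twists $\theta_X$, and $N$ its order. The characters of the ring $V$
are $\psi_X(Y)=s_{XY}/s_{X\one}$, $X\in\Irr(\mB)$. Put
$$\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
h_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix},\quad
l_c=\fs^{-1}\ft^c\fs=\begin{pmatrix}1&0\\-c&1\end{pmatrix}.$$
For $a\in(\ZZ/N)^\times$ let $\sigma_a$ be the automorphism
$\zeta_N\mapsto\zeta_N^a$ of $\QQ(\zeta_N)$. We need three known results.

\begin{enumerate}
\item[(A)] The assignment $\fs\mapsto S$, $\ft\mapsto T$ is a representation
$\rho$ of $SL_2(\ZZ/N)$ with entries in $\QQ(\zeta_N)$. The matrix
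$G_a=\rho(h_a)$ is a signed permutation matrix, and $\sigma_a(S)=G_aS$
(\cite{NS2}, \cite[Theorem II]{DLN}).

\item[(B)] The class of $I(\one)$ is fixed by $S$ and $T$. Its simple summands
$A_E$ correspond bijectively to the irreducible representations $E$ of $K(\mA)$.
The ring $K(\mB)$ acts on $E$, via $F$, by the character $\psi_{A_E}$, and
$s_{\one A_E}=1/f_E$. In particular $f_E\in L$
(\cite[Theorems 2.5, 2.13, Proposition 2.8]{O3}).

\item[(C)] The Frobenius-Schur indicator $\nu(X)$ of a simple object is $\pm1$
if $X\cong X^*$, and $0$ otherwise. One has (\cite{Ba},
\cite[Theorems 4.1, 7.5]{NS1})
$$\sum_{X\in\Irr(\mA)}\nu(X)X=F(T^2S\one),\qquad
\sum_{X\in\Irr(\mB)}\nu(X)X=(T^2S\one)\cdot(T^{-2}S\one).$$
\end{enumerate}

By \cite[Proposition 5.4]{ENO}, $FI(Y)=\bigoplus_XX\otimes Y\otimes X^*$. Hence
$d(I(Y))=d_Y\dim(\mA)$, and $L\subset\QQ(\zeta_N)$. By (A) and (B), $G_a^{-1}$
sends $A_E$ to the summand attached to the $\sigma_a$-conjugate of $E$. No sign
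appears, because $f_E$ is totally positive. So the orbit of $\one$ under the
$G_a$ has $[L:\QQ]$ elements, and the orbit of $A_E$ has at least
$[\QQ(f_E):\QQ]$ elements.

Write $N=2^kM$ with $M$ odd. Then $SL_2(\ZZ/N)=\Gamma_2\times\Gamma_o$, where
$\Gamma_2=SL_2(\ZZ/2^k)$ and $\Gamma_o=SL_2(\ZZ/M)$. Accordingly we write
$S=S_2S_o$ and $T=T_2T_o$.

\subsection{The conductor estimate}

Let $U$ be the subgroup generated by $\ft$. A matrix is determined by its first
column up to right multiplication by $U$. Therefore
\begin{equation}\label{coset}
\begin{pmatrix}a&*\\-c&*\end{pmatrix}\in Ul_cU\qquad\text{if }
a\equiv1\bmod\gcd(c,N).
\end{equation}
The condition is automatic if $\gcd(c,N)\le2$.

The inequality in the next lemma is Schopieray's \cite[Sections 4, 5]{S}. We
give a different proof, which also describes the case of equality. Let $P_j$
be the orthogonal projection to the vectors fixed by $T^j$.

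\begin{lemma}\label{cond}
Let $\chi$ be a character of $(\ZZ/N)^\times$ of conductor $\ff$. In any unitary
representation of $SL_2(\ZZ/N)$, let $v$ satisfy $Tv=v$ and $G_av=\chi(a)v$ for
all $a$. Then
$$\|P_1Sv\|^2=\ff^{-1}\|P_\ff Sv\|^2.$$
In particular, $|\la Sv,w\ra|\le\ff^{-1/2}\|v\|\|w\|$ if $Tw=w$.
\end{lemma}

\begin{proof}
Put $\Phi(c)=\la T^cSv,Sv\ra=\la\rho(l_c)v,v\ra$. Let $e=\gcd(c,N)$, and let
$a\equiv1\bmod e$ be a unit. By \eqref{coset}, $h_al_c\in Ul_{c/a}U$, so
$\Phi(c/a)=\chi(a)\Phi(c)$. Hence the sum of $\Phi(c)$ over all $c$ with
$\gcd(c,N)=e$ vanishes unless $\ff$ divides $e$. Thus
$$\|P_1Sv\|^2=\frac1N\sum_c\Phi(c)=\frac1N\sum_{\ff|c}\Phi(c)
=\frac1\ff\|P_\ff Sv\|^2.\qedhere$$
\end{proof}

\begin{corollary}\label{condodd}
Let $v,w$ be fixed by $T_o$. Suppose that the diagonal subgroup of $\Gamma_o$
acts on $v$ by a character of conductor $\ff$. If the lower left entry of
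$g\in SL_2(\ZZ/N)$ is invertible modulo $M$, then
$|\la\rho(g)v,w\ra|\le\ff^{-1/2}\|v\|\|w\|$.
\end{corollary}

\begin{proof}
Write $g=g_2g_o$. In $\Gamma_o$ we have $g_o\in U\fs h_aU$ for some $a$, and
$\rho(g_2)^{-1}w$ is fixed by $T_o$. Now apply Lemma \ref{cond} to $\Gamma_o$.
\end{proof}

\section{Character sums for an arbitrary fusion category}

\subsection{The center of the sphericalization}

Let $\mC$ be a fusion category of dimension $D$. Its sphericalization
$\tilde\mC$ is a spherical fusion category of dimension $2D$, with a forgetful
tensor functor to $\mC$ \cite[Remark 3.1, Proposition 5.14]{ENO}. Over each
simple object $X$ of $\mC$ lie two simple objects $(X,\pm a_X)$, where
$a_X:X\to X^{**}$ is a square root of a fixed tensor isomorphism
$X\to X^{****}$.

The object $\delta=(\one,-1)$ is invertible of order $2$, and $d_\delta=-1$.
Tensoring with $\delta$ exchanges the two objects over $X$, so
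$K(\mC)=K(\tilde\mC)/(\delta-1)$. A representation of $K(\mC)$ of formal
codegree $f$ has formal codegree $2f$ over $K(\tilde\mC)$.

In this section and the next we take $\mA=\tilde\mC$ and $\mB=Z(\tilde\mC)$. The
identity maps form a half-braiding on $\delta$, so we regard $\delta$ as an
object of $\mB$. Its self-braiding is trivial and $d_\delta=-1$, hence
$\theta_\delta=-1$. Since dimensions of simple objects are nonzero, $\delta$
acts freely on $\Irr(\mB)$. The double braiding with $\delta$ defines a grading
$\mB=\mB_0\oplus\mB_1$, where $\mB_0$ is the centralizer of $\delta$. The sign
$m_X=\psi_X(\delta)$ equals $-1$ on $\mB_0$ and $1$ on $\mB_1$, and
\begin{equation}\label{delta}
s_{\delta X,Y}=m_Ys_{XY},\qquad\theta_{\delta X}=m_X\theta_X.
\end{equation}
The first formula also holds for $\sigma_a(S)$. So multiplication by $\delta$
commutes with $G_a=\sigma_a(S)S^{-1}$.

By (B), $A_E$ lies in $\mB_1$ if and only if $E$ is a representation of
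$K(\mC)$. Finally, $I(\one)$ and $\delta I(\one)$ have no common summand, since
$$\Hom(I(\one),\delta I(\one))=\bigoplus_{X\in\Irr(\tilde\mC)}
\Hom(\one,\delta\otimes X\otimes X^*)=0.$$

\subsection{Proof of Theorem \ref{sums}}

In case (i) put $z=D$, $A=\one$ and $n=[L:\QQ]$. In case (ii) put $z=f$ and
$n=[\QQ(f):\QQ]$, and let $A\in\mB_1$ be the corresponding summand of $I(\one)$.
In both cases $s_{\one A}=1/(2z)$, and the orbits of $\one$ and $A$ have at
least $n$ elements. Denote by $\Sigma$ the sum to be estimated.

Let $\Pi$ and $\bar\Pi$ be the averages of $\chi(a)G_a$ and $\bar\chi(a)G_a$
over $a\in(\ZZ/N)^\times$. These are orthogonal projections, and
$\Pi S=S\bar\Pi$. They preserve the spaces of vectors fixed by $T$ and by $T^2$.
If $x,y$ are rational vectors with $\la Sx,y\ra=1/(2z)$, then (A) gives
\begin{equation}\label{coeff}
\frac{\Sigma}{2n}=\la\Pi Sx,y\ra=\la S\bar\Pi x,\Pi y\ra.
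\end{equation}

Let $X$ be $\one$ or $A$. Then $\|\Pi X\|^2=\la\Pi X,X\ra\le1/n$. The vector
$\Pi X$ is supported on summands of $I(\one)$, so it is orthogonal to
$\delta\Pi X=\Pi(\delta X)$. Hence
$$\Big\|\Pi\,\frac{X\pm\delta X}2\Big\|^2\le\frac1{2n}.$$
The same bounds hold for $\bar\Pi$.

We use three choices of $x,y$. Each satisfies $\la Sx,y\ra=s_{\one A}$ by
\eqref{delta}.

If $\ff$ is odd, take $x=(A-\delta A)/2$ and $y=(\one+m_A\delta)/2$. These
vectors are fixed by $T^2$, hence by $T_o$. Corollary \ref{condodd} and
\eqref{coeff} give $|\Sigma|\le\ff^{-1/2}$.

If $\ff$ is even, in case (i) take $x=y=\one$. Lemma \ref{cond} gives
$|\Sigma|\le2\ff^{-1/2}$. In case (ii) take $x=(A-\delta A)/2$ and $y=\one$.
Since $A\in\mB_1$, the vector $x$ is fixed by $T$ itself. So Lemma \ref{cond}
gives $|\Sigma|\le\sqrt2\,\ff^{-1/2}$. \qed

\subsection{Proof of Theorem \ref{codeg}}

By \eqref{class} we have $f>1$, so $f$ is irrational. Let $n$ be its degree. A
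nontrivial even character has conductor at least $5$, and at least $8$ if the
conductor is even. Thus the sums in Theorem \ref{sums}(ii) are at most $1/2$ in
absolute value for $\chi\ne1$. Adding them over all $\chi$, we get
$n/f\le1+(n-1)/2$. As $f<3/2$, this forces $n=2$.

Let $f'$ be the conjugate of $f$. Then $1/f+1/f'\le1$ and $1/f-1/f'\le1/2$. So
$u=f'/f$ satisfies
$$1<u\le(1-f/2)^{-1}\le2+\sqrt2<2+\sqrt3.$$
But $u$ is a unit with conjugate $u^{-1}$. Hence $u+u^{-1}=3$ and $u=\phi^2$.

It follows that $f=j(5-\sqrt5)/2$ with $j\in\QQ$. The norm $5j^2$ is an integer,
so $j\in\ZZ$, and thus $j=1$. Then $1/f+1/f'=1$, and $\mC$ has rank $2$ by
\eqref{class}. The formal codegrees of the ring with $X^2=1+bX$ have product
$b^2+4$. Hence $b=1$. \qed

\subsection{Proof of Theorem \ref{main}}

Suppose $1<D\le\sqrt2$. Then $D$ is irrational, so $n=[L:\QQ]\ge2$. The sums in
Theorem \ref{sums}(i) add up to $n/D$. For $\chi\ne1$ they are at most $1/2$ in
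absolute value, with two possible exceptions. These are the unique even
characters of conductors $8$ and $12$, for which the bounds are $1/\sqrt2$ and
$1/\sqrt3$. So $n\ge4$ would give
$$\frac1D\le\frac1n\Big(1+\frac1{\sqrt2}+\frac1{\sqrt3}+\frac{n-3}2\Big)
<0.7<\frac1{\sqrt2}.$$
Cubic characters have odd conductor, so $n=3$ would give $1/D\le2/3$. Thus
$n=2$.

In this case we pass from $D$ to a formal codegree of $\mC$, for which the
estimate is better. Denote conjugation in $L$ by a prime. By (B),
$\Delta=\FPdim(\mC)$ lies in $L$. Since $\Delta$ divides $D$, and
$D'\le\Delta$, we have
$$\Delta\Delta'\le DD'\le D\Delta.$$
So the formal codegree $\Delta'$ is at most $\sqrt2$. By Theorem \ref{codeg},
$\mC$ has the Yang-Lee fusion rules. Since $D\le\sqrt2$, it is the Yang-Lee
category. \qed

\subsection{Proof of Theorem \ref{rank3}}

It suffices to show that $\Delta$ is conjugate to $D$, and we may assume that
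$\Delta\notin\ZZ$. The rings $K(\mC)$ and $K^-=K(\tilde\mC)/(\delta+1)$ have
rank $3$ and are semisimple over $\CC$, so each has three characters. Define the
codegrees of $K^-$ to be the halves of the corresponding formal codegrees of
$\tilde\mC$. They are algebraic integers, and their reciprocals add up to $1$.
The dimension $d$ is a character of $K^-$ of codegree $D$. Hence $L$ has degree
$2$ or $3$, and $L=\QQ(\Delta)$.

Suppose that $L$ is quadratic. Twisting $\mC$, we may assume $D\ge D'$. The
codegrees of the two rings are $\Delta,\Delta',e$ and $D,D',e_-$, with integers
$e,e_-\ge2$. In terms of the units $u=\Delta/\Delta'$ and $v=D/D'$ we have
$$\Delta\Delta'=(u+2+u^{-1})\frac{e^2}{(e-1)^2}\ \le\
DD'=(v+2+v^{-1})\frac{e_-^2}{(e_--1)^2}.$$
If $u\le v$, then $\Delta^2=u\Delta\Delta'\le vDD'=D^2$, and we are done.

If $u>v$, then $e>e_-$, so $e\ge3$. By Theorem \ref{sums}(ii), the number
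$$\frac1{\Delta'}-\frac1\Delta=\frac{e-1}e\cdot\frac{u-1}{u+1}$$
is at most $1/2$, and at most $1/\sqrt5$ if $L=\QQ(\sqrt5)$. The first bound
gives $u\le7$, and the second excludes $u=\phi^4$. So $u+2+u^{-1}$ is one of
$5,6,7,8$. It is divisible by $(e-1)^2$. Therefore $e=3$, $u=3+2\sqrt2$ and
$\Delta\Delta'=18$. No totally positive unit of $\QQ(\sqrt2)$ lies strictly
between $1$ and $u$. Hence $v=1$ and $DD'\le16$, a contradiction.

Now suppose that $L$ is cubic, of conductor $\ff\ge7$. Let $z$ be $D$ or
$\Delta$. The three conjugates of $1/z$ add up to $1$. By Theorem \ref{sums}
they have the form $(1+2t\cos(\beta+2\pi j/3))/3$, $j=0,1,2$, with
$0\le t\le7^{-1/2}$. So
$${\rm Norm}(z)=\frac{27}{1-3t^2+2t^3\cos3\beta}<59,\qquad
\frac{\Tr(z)}{{\rm Norm}(z)}=\frac{1-t^2}3.$$
By orthogonality of characters, ${\rm Norm}(z)$ is the discriminant of an order
in $L$, namely the image of $K^-$ under $d$, or of $K(\mC)$ under $\FPdim$.
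Thus it is a multiple of $\ff^2$. Hence $\ff=7$, ${\rm Norm}(z)=49$ and
$14\le\Tr(z)\le16$. As $7$ is totally ramified in $L$, it divides $\Tr(z)$. So
both $D$ and $\Delta$ are roots of the irreducible polynomial
$x^3-14x^2+49x-49$. \qed

\section{Fusion categories of odd dimension}

In this section $D$ is odd, and we keep the notation of Section 4.1. We will
find an invertible object of $\mB_1$ lying over $\one$. Such an object splits
the functor $\tilde\mC\to\mC$.

\subsection{The twists}

\begin{lemma}\label{twists}
One has $\theta_X^M=\pm1$ for $X\in\Irr(\mB_0)$, and $\theta_X^M=1$ for
$X\in\Irr(\mB_1)$. In particular, $N=2M$.
\end{lemma}

\begin{proof}
The characters $\psi_X$ and $\psi_{\delta X}$ agree on $\mB_0$ and are opposite
on $\mB_1$. So the unitarity of $S$ implies
$$\sum_{Y\in\Irr(\mB_0)/\delta}|\psi_X(Y)|^2=D^2/d_X^2,$$
and that characters from different $\delta$-orbits are orthogonal on
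$\Irr(\mB_0)$. In particular $d_X$ divides $D$, and so is odd, for all
$X\in\Irr(\mB)$.

Put $K_0=K(\mB_0)$. The characters of $K_0/(\delta+1)$ are the $\psi_X$ with
$X\in\Irr(\mB_0)/\delta$. Its discriminant is thus $\pm\prod D^2/d_X^2$, which
is odd. So $K_0/(2,\delta+1)$ is a separable $\mathbb F_2$-algebra. Hence the
module of differentials $\Omega$ of $K_0$ over $\ZZ[\delta]$ satisfies
$\Omega=(2,\delta+1)\Omega$. Since $(\delta+1)^2=2(\delta+1)$, we get
$\Omega=2\Omega$. It follows that
\begin{equation}\label{der}
\text{a derivation $K_0\to K(\mB)/2^k$ which kills $\delta$ is zero.}
\end{equation}

We obtain derivations from Vafa's determinant argument \cite{V}. Write
$\theta_X^M=\exp(2\pi i\,t_X/2^k)$ with $t_X\in\ZZ/2^k$. Define an additive map
$H:K(\mB)\to K(\mB)/2^k$ by $H(X)=t_XX$ for simple $X$, and put
$$b(X,Z)=H(XZ)-H(X)Z-XH(Z).$$
For simple $W$, the $M$-th power of the determinant of the double braiding on
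$\Hom(W,X\otimes Z)$ is $\exp(2\pi ij/2^k)$, where $j$ is the coefficient of $W$
in $b(X,Z)$. So the hexagon axioms give
$$b(XY,Z)=b(X,Z)Y+Xb(Y,Z).$$

If $Z\in\mB_0$, then $b(\delta,Z)=0$, so $b(\cdot,Z)$ vanishes on $K_0$ by
\eqref{der}. Thus $H$ is a derivation on $K_0$. Since $2H(\delta)=0$, we get
$2H=0$ on $K_0$. This is the first claim.

If $Z\in\Irr(\mB_1)$, the derivation $X\mapsto b(X,Z)+H(X)Z=H(XZ)-XH(Z)$ of
$K_0$ kills $\delta$ by \eqref{delta}. So it is zero. In terms of the fusion
coefficients, this says that $N_{XZ}^Y(t_Y-t_Z)=0$ for all $X\in\Irr(\mB_0)$ and
$Y\in\Irr(\mB_1)$. As $\sum_XN_{XZ}^Yd_X=d_Yd_Z$ is odd, some $N_{XZ}^Y$ is
odd. Hence $t$ is constant on $\Irr(\mB_1)$. But $\mB_1$ contains a summand of
$I(\one)$, whose twist is $1$. This proves the second claim.
\end{proof}

\subsection{The action of $SL_2(\mathbb F_2)$}

Now $\Gamma_2=SL_2(\mathbb F_2)$. So $S_2$ and $T_2=T^M$ are involutions, and
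$S_2=T_2S_2T_2S_2T_2$. For $X\in\Irr(\mB_0)$ put $\epsilon(X)=\theta_X^M$. Then
$\epsilon(\delta X)=-\epsilon(X)$.

Let $V_j^\pm=(1\pm\delta)K(\mB_j)\otimes\CC$. By \eqref{delta}, $S$ preserves
$V_0^-$ and exchanges $V_0^+$ with $V_1^-$, while $T^2$ preserves all three
spaces. The image of $\Gamma_o$ is generated by $T_o$ and $ST_oS^{-1}$, so it
also preserves them. Hence $S_2$ permutes these spaces as $S$ does. By
Lemma \ref{twists}, $T_2$ exchanges $V_0^-$ with $V_0^+$, and is the identity
on $V_1^-$. The relation $S_2=T_2S_2T_2S_2T_2$ now gives
\begin{equation}\label{S2}
S_2=1\quad\text{on }V_0^-.
\end{equation}

\begin{lemma}\label{W}
There is a simple object $W\in\mB_1$ such that $S_2(1+\delta)=(1-\delta)W$.
\end{lemma}

\begin{proof}
Let $\kappa=(T^2S\one)(T^{-2}S\one)$. By (C), $\kappa\in K(\mB)$. For $x\in V$
we have $\psi_X(\rho(l_c)x)=\theta_X^c\psi_X(x)$. Hence, for every $c$,
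$$\kappa=\big(\rho(l_c\ft^2\fs)\one\big)\cdot
\big(\rho(l_{-c}\ft^{-2}\fs)\one\big).$$
Take $c$ with $2c\equiv1\bmod M$. The first columns of the two matrices are then
$(\pm2,0)$ modulo $M$, and $(0,1)$ modulo $2$. The vector $\rho(g)\one$ depends
only on the first column of $g$ up to sign. So
$$\kappa=(S_2Y)^2,\qquad Y=G_a\one,$$
where $a$ is odd and $a\equiv2\bmod M$.

Here $Y$ is a simple object of $\mB_0$, and
$\psi_X(Y)=\sigma_a^{-1}(s_{X\one})/s_{X\one}$. By (A), the product of these
numbers over all $X$ is $\pm1$. Hence $Y$ is a unit of the ring $K(\mB)$.

Put $w=S_2((1+\delta)Y)$. This is a vector in $V_1^-$ with $\|w\|^2=2$. By
\eqref{S2}, $S_2Y=((1-\delta)Y+w)/2$. Therefore the component of $\kappa$ in
$K(\mB_1)$ is $Yw$. So $w$ has integer coefficients, and hence
$w=(1-\delta)Z$ for a simple $Z\in\mB_1$. It remains to apply the signed
permutation $G_a^{-1}$. It preserves $V_1^-$, and commutes with $S_2$ and
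$\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{odd}}

By Lemma \ref{W} and \eqref{S2},
$$S((1-\delta)W)=S_o(1+\delta)=S_oT_2(1-\delta)=T_2S(1-\delta).$$
Comparing coefficients, we find $\psi_X(W)=\epsilon(X)$ for $X\in\Irr(\mB_0)$.
These numbers are the eigenvalues of multiplication by $W$ on $(1-\delta)V$.
This operator is normal, so it is an orthogonal involution. It preserves the
lattice $(1-\delta)K(\mB)$, whose shortest nonzero vectors are the
$(1-\delta)Z$ with $Z$ simple. Thus $W(1-\delta)Z=(1-\delta)Z^\dagger$ for an
involution $Z\mapsto Z^\dagger$ of $\Irr(\mB)$.

Applying $\psi_X$, we get $s_{XZ^\dagger}=\epsilon(X)s_{XZ}$ for
$X\in\Irr(\mB_0)$. Dividing by the same equation for $X=\one$, we get
$$\psi_{Z^\dagger}(X)=\epsilon(X)\psi_Z(X),\qquad
X\in\Irr(\mB_0),\ Z\in\Irr(\mB).$$
So the linear map $X\mapsto\epsilon(X)X$ of $K(\mB_0)$ becomes multiplicative
after composition with any $\psi_Z$. Hence it is a ring automorphism, and the
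objects with $\epsilon=1$ span a fusion subcategory $\mE\subset\mB_0$. Together
with $\delta$, it generates $\mB_0$.

We have $W=\one^\dagger$, so $\psi_W$ and $\psi_\one$ agree on $K(\mE)$. This
means that $W$ centralizes $\mE$ \cite[Theorem 3.4]{DGNO}. Hence $W\otimes W^*$
and $W\otimes W$ centralize $\mB_0$. By the double centralizer theorem
\cite[Theorem 3.10]{DGNO}, they are sums of copies of $\one$ and $\delta$.
Since $\delta W\not\cong W$, we get $W\otimes W^*=\one$, so $W$ is invertible.

The class of $I(\one)$ is fixed by $S_2$. Therefore
$$\la(1-\delta)W,I(\one)\ra=\la1+\delta,I(\one)\ra=1.$$
So $W$ is a summand of $I(\one)$, and $F(W)=\one$. It follows that
$W\otimes W=\one$. The half-braiding of $W$ is thus a tensor automorphism of the
identity functor of $\tilde\mC$ with values $\pm1$. Its value on $\delta$ is
$-1$, since $W\in\mB_1$. The objects on which it equals $1$ form a spherical
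fusion subcategory of $\tilde\mC$, containing exactly one simple object over
each simple object of $\mC$. The forgetful functor is a tensor equivalence from
this subcategory to $\mC$. \qed

\section{Spherical categories of small dimension}

In this section $\mA$ is a spherical fusion category of dimension $D$ and rank
$r$, and $n=[L:\QQ]$. We combine Lemma \ref{cond} with a bound on sums of
Frobenius-Schur indicators. The latter is an analog of the count of involutions
of Brauer and Fowler \cite{BF}. Indicators were also used to exclude fusion
rules in \cite{O3}.

\subsection{The second Gauss sum}

Put
$$\mu(c)=\la\rho(l_c)\one,\one\ra=\sum_{Z\in\Irr(\mB)}s_{\one Z}^2\theta_Z^c,
\qquad p=\mu(1),\qquad q=\mu(2).$$
Then $p=1/D$. Let $\kappa=\sum_{X\in\Irr(\mA)}\nu(X)X$, and let $r_0$ be the
number of self-dual simple objects of $\mA$. By (C), $q=d(\kappa)/D\in L$. The
Cauchy-Schwarz and H\"older inequalities give, for $\tau\in\Gal(L/\QQ)$,
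\begin{equation}\label{BF}
\tau(q)^2\tau(D)\le r_0\le r\le\sum_X\prod_\sigma|\sigma(d_X)|^{2/n}
\le{\rm Norm}_{L/\QQ}(D)^{1/n}.
\end{equation}

For $z\in L$ write $\hat z(\chi)=\sum_\sigma\chi(\sigma)\sigma(z)$. For
$\sigma=\sigma_a|_L$ put $e_\sigma=G_a^{-1}\one$, and let
$v_\chi=n^{-1/2}\sum_\sigma\chi(\sigma)e_\sigma$. This is a unit vector with
$Tv_\chi=v_\chi$ and $G_av_\chi=\chi(a)v_\chi$.

By (A), $\sigma_a(\rho(l_c))=\rho(l_{c/a})$, so $\sigma_a(\mu(c))=\mu(c/a)$.
Suppose that $g$ has lower left entry $-c$, where $c$ is a unit or twice a unit.
By \eqref{coset}, $h_bgh_a^{-1}\in Ul_{c/(ab)}U$. Hence
$\la\rho(g)e_\sigma,e_\tau\ra=\sigma\tau(\mu(c))$, and
\begin{equation}\label{block}
\la\rho(g)v_\chi,v_{\bar\chi}\ra=\widehat{\mu(c)}(\chi).
\end{equation}
In particular $\la Sv_\chi,v_{\bar\chi}\ra=\hat p(\chi)$, which recovers
Schopieray's bound $|\hat p(\chi)|\le\ff^{-1/2}$. We need two bounds that
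involve $q$ as well.

\begin{lemma}\label{trivial}
One has $2\hat p(1)-\hat q(1)\le1$.
\end{lemma}

\begin{proof}
Choose $g_1,\dots,g_4\in SL_2(\ZZ/N)$ with first columns
$$(1,0),(0,1),(1,1),(1,-1)\bmod M,\qquad(1,0),(1,2),(0,1),(2,1)\bmod2^k.$$
The lower left entry of $g_i^{-1}g_j$ is twice a unit for $\{i,j\}=\{1,2\}$ or
$\{3,4\}$, and is a unit for the other pairs. Let $x_i=\rho(g_i)v_1$. By
\eqref{block},
$$0\le\|x_1+x_2-x_3-x_4\|^2=4+4\hat q(1)-8\hat p(1).\qedhere$$
\end{proof}

\begin{lemma}\label{joint}
If $\chi$ has odd conductor $\ff$, then for all $\alpha,\beta\in\CC$
$$|\alpha\hat p(\chi)+\beta\bar\chi(2)\hat q(\chi)|\le
\ff^{-1/2}\max\big(|\alpha+\beta|,\ |\alpha|/2+|\beta|\big).$$
\end{lemma}

\begin{proof}
Write $v_\chi=v^0+v^1$ and $v_{\bar\chi}=w^0+w^1$, where $v^0,w^0$ are the
projections to the $\Gamma_2$-invariants. By \eqref{block},
$\hat p(\chi)=p_0+p_1$ and $\hat q(\chi)=q_0+q_1$, where
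$$p_i=\la Sv^i,w^i\ra,\qquad q_i=\la\rho(l_2)v^i,w^i\ra.$$
In $\Gamma_o$ we have $l_2\in U\fs h_{-2}U$, so $q_0=\chi(2)p_0$. By
Corollary \ref{condodd}, $|q_i|\le\ff^{-1/2}\|v^i\|\|w^i\|$. Since
$\|v^0\|\|w^0\|+\|v^1\|\|w^1\|\le1$, it remains to show that
$|p_1|\le\frac12\ff^{-1/2}\|v^1\|\|w^1\|$.

We may assume $k\ge1$. The vector $v^1$ is fixed by the upper triangular
subgroup of $\Gamma_2$. So its $\Gamma_2$-translates are indexed by
$\mathbb P^1(\ZZ/2^k)$, with $v^1$ at $\infty$. Let $y_0,y_1,y_\infty$ be their
averages over the fibers of the map to $\mathbb P^1(\mathbb F_2)$. The sum
$y_0+y_1+y_\infty$ is invariant and orthogonal to the invariants, so it is zero.
Hence the projection of $S_2v^1$ to the $T_2$-fixed vectors is
$(y_0+y_1)/2=-y_\infty/2$. Thus $p_1=-\frac12\la S_oy_\infty,w^1\ra$, where
$\|y_\infty\|\le\|v^1\|$. Now apply Corollary \ref{condodd}.
\end{proof}

\subsection{Proof of Theorem \ref{seven}}

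By the theorem of Schopieray quoted in Section 2.3, it suffices to exclude
$D=D_m$ for $m\ge4$. The conjugate of $D_m$ is $D'=\sqrt5(\phi^{2m}-1)$, and
$1/D-1/D'=1/\sqrt5$. Let $\chi$ be the quadratic character of conductor $5$.
Then $\hat p(\chi)=[L:\QQ(\sqrt5)]/\sqrt5$. So $L=\QQ(\sqrt5)$, and
$\la Sv_\chi,v_\chi\ra=1/\sqrt5$. By Lemma \ref{cond},
$$P_1Sv_\chi=v_\chi/\sqrt5,\qquad T^5Sv_\chi=Sv_\chi.$$

The first equation shows that $f_E=f_E'$ for every $E$ other than $d$ and $d'$.
So these $f_E$ are integers. The second shows that $\rho(l_c)v_\chi$ depends
only on $c$ modulo $5$. Comparing $c=2$ with a unit $c\equiv2\bmod5$ in
\eqref{block}, we get $q-q'=p'-p=-1/\sqrt5$. Together with Lemma \ref{trivial},
this gives
\begin{equation}\label{qlow}
q'\ge\frac12\Big(\frac3{\sqrt5}-1\Big)+\frac2{D'}>0.17.
\end{equation}
On the other hand, \eqref{BF} gives $D'\le D/(q')^4$. Hence $D'<2700$, and so
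$m\le7$.

For $m=4,5,7$ the norm of $D$ is $225$, $605$, $4205$ respectively. The primes
dividing $N$ divide the norm of $D$ \cite[Theorem 3.9]{BNRW}, so $N$ is odd.
Then $q=\sigma_2^{-1}(p)=1/D'$, and $q'=1/D$. So $D'\le D^5<56$, whereas
$D'>102$.

It remains to treat $m=6$, where $D=40\phi^{-6}$ and $D'=40\phi^6<718$. By
\eqref{qlow}, $d'(\kappa)=q'D'>124$. Hence $d'(\kappa)^2/D'>21$, and $r_0\ge22$
by \eqref{BF}.

Next we bound the rank. Write $\phi^{-3}d_X'=(a_X+b_X\sqrt5)/2$, with integers
$a_X\equiv b_X\bmod2$. The orthogonality relations for $d$ and $d'$ give
$\sum a_X^2=80$ and $\sum b_X^2=16$. So $\sum(a_X^2+3b_X^2)=128$. The unit object
contributes $28$ to this sum, and every other simple object at least $4$. Thus
$r\le26$.

Let $E$ run over the irreducible representations other than $d$ and $d'$. Then
$\sum\dim(E)^2\le24$. The trace of the linear anti-involution $X\mapsto X^*$ of
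$K(\mA)\otimes\CC$ is $r_0$, and an anti-involution of a matrix algebra of size
$j$ has trace $\pm j$. So $\sum\dim(E)\ge20$. It follows that $\dim(E)\le2$, and
$$\sum\dim(E)^3=3\sum\dim(E)^2-2\sum\dim(E)\le32.$$
Each $f_E$ is an integer dividing $D$, so $f_E\le40$. Therefore the fusion
coefficients of $\mA$ satisfy
$$\sum_{X,Y,Z}(N_{XY}^Z)^2=\tr(R^2)=D+D'+\sum\dim(E)^3f_E\le720+1280=2000.$$

Now consider the eigenvalues $\lambda$ of the self-adjoint element $\kappa$ in
the irreducible representations other than $d'$. Let $f\le40$ be the
corresponding formal codegrees. We have
$$\sum\lambda^2/f=r_0-d'(\kappa)^2/D'<5.$$
So $|\lambda|<15$, and $\sum|\lambda|^3/f<75$. As the coefficients of $\kappa$
are $0$ or $\pm1$,
$$\sum_{X,Y,Z}N_{XY}^Z\ge\tr(\kappa^3)>\frac{124^3}{718}-75>2500.$$
This contradicts the previous bound, since the $N_{XY}^Z$ are integers. \qed

\subsection{Proof of Theorem \ref{finite}}

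\begin{lemma}\label{fields}
Unless $L$ is $\QQ(\sqrt5)$ or $\QQ(\cos(2\pi/7))$, the conductors $\ff(\chi)$
of the characters of $\Gal(L/\QQ)$ satisfy
$\sum_{\chi\ne1}1/\ff(\chi)\le9n/98$.
\end{lemma}

\begin{proof}
Give $\chi\ne1$ the weight $1/\ff(\chi)-9/98$, and give $\chi=1$ the weight
$-9/98$. We must show that the total weight is not positive. The even characters
of positive weight have conductors $5,7,7,8,9,9$. If neither $5$ nor $7$ occurs,
the total is at most $1/8+2/9-36/98<0$.

Otherwise the character group contains the group $H_\ell$ of even characters
modulo $\ell$, for $\ell=5$ or $7$. Let $H$ be generated by those of $H_5,H_7$
which it contains. The weight of $H$ is less than $0.02$, and is negative if
$H=H_5H_7$. Consider a coset of $H_\ell$ outside $H$. Either all its conductors
are at least $3\ell$, or one of them is some $\ff\ge8$ and the others equal
$\ell\ff$. In both cases its weight is less than $-0.03$. So the total is
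negative unless the character group is $H_5$ or $H_7$.
\end{proof}

Let $D\le C<7/3$, and let $\tau(D)$ be the largest conjugate of $D$. It suffices
to bound $\tau(D)$ in terms of $C$. Indeed, $n\le\tau(D)$ because
$\hat p(1)\le1$. So there are then finitely many possibilities for the algebraic
integer $D$. Each is the dimension of finitely many fusion categories
\cite[Theorem 1.1.1]{O4}. We may assume $\tau\ne1$.

Suppose first that $L$ is not one of the two fields in Lemma \ref{fields}. By
Parseval's identity,
$$\frac{(p-\tau(p))^2}2\le\frac1n\sum_{\chi\ne1}|\hat p(\chi)|^2\le\frac9{98}.$$
Hence $1/\tau(D)\ge1/C-3/7>0$, as required.

For the two remaining fields we use the identity
$$7p-5\tau(p)-\tau(q)=\frac1n\sum_\chi
\Big((7-5\bar\chi(\tau))\hat p(\chi)-\bar\chi(\tau)\hat q(\chi)\Big).$$
The term with $\chi=1$ is at most $1$ by Lemma \ref{trivial}. For $\chi\ne1$,
both $\omega=\bar\chi(\tau)$ and $\chi(2)$ are primitive $n$-th roots of unity.
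Apply Lemma \ref{joint} with $\alpha=7-5\omega$ and $\beta=-\omega\chi(2)$.

If $n=2$, then $\alpha=12$ and $\beta=-1$, so the term is at most $11/\sqrt5<5$
in absolute value. If $n=3$, then $\beta$ is $-1$ or $-\omega^2$. So
$|\alpha+\beta|^2$ is $91$ or $112$, while $|\alpha|/2+|\beta|<7$. Each of the
two terms is therefore at most $\sqrt{112/7}=4$ in absolute value. In both cases
$$7p-5\tau(p)-\tau(q)\le3.$$

By \eqref{BF}, $\tau(q)^2\le(D/\tau(D))^{1/n}$. Since $n\le3$, we obtain
$$0<\frac7C-3\le\frac5{\tau(D)}+\Big(\frac C{\tau(D)}\Big)^{1/6}.$$
This bounds $\tau(D)$. \qed

\subsection{Questions}

By Theorem \ref{odd}, the restrictions in Theorems \ref{seven} and \ref{finite}
apply to all fusion categories of odd dimension. We have not been able to extend
them to arbitrary fusion categories. The first obstacle is the factor $2$ in
Theorem \ref{sums}(i).

\begin{question}
Does the bound $1/\sqrt\ff$ in Theorem \ref{sums}(i) hold for even $\ff$?
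\end{question}

The discreteness question of \cite{ENO} also remains open, even for spherical
categories.

\begin{question}
Does Theorem \ref{finite} hold for every $C$?
\end{question}

\end{document}
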